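\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Reg}{Reg}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[Action Variables \& the Weak Liouville-Arnol'd Theorem]
{Action Variables \& the Weak Liouville-Arnol'd Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the weak Liouville-Arnol'd theorem of Butler
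and Sorrentino, on Tonelli Hamiltonians with $n$ first integrals that need not
commute. The idea is that action variables exist without involution, provided
one integrates over arbitrary loops. The invariant graphs then depend smoothly
on their cohomology class, and the rotation vectors and the regularity of
Mather's functions are obtained by differentiation. One clause of the original
statement, that the torus fibre has positive dimension, can fail when the first
Betti number is zero. We prove it whenever that number is positive, and we prove
the other assertions in all cases.
\end{abstract}
\maketitle

\section{Introduction}

Invariant Lagrangian graphs correspond to classical solutions of the
Hamilton-Jacobi equation, and a Hamiltonian system need not have any. Their best
known source is a set of $n$ independent first integrals in involution.
Sorrentino \cite{Sor11}, and then Butler and Sorrentino \cite{BS}, found that for
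convex Hamiltonians such graphs persist when the integrals are not in
involution; see also the survey \cite{Sor13}. Their argument is far from the
classical one, in which one constructs action variables and differentiates the
Hamiltonian with respect to them \cite{Min,Arn}. This suggests the following.

\begin{question}
Can the weak Liouville-Arnol'd theorem be proved with action variables?
\end{question}

We show that it can, and that this removes most of the machinery from the proof.

\subsection*{Weak Integrability}
Throughout, $M$ is a closed connected manifold of dimension $n$, with first
Betti number $b_1(M)$. A $C^2$ function $H:T^*M\to\R$ is \emph{Tonelli} if it is
superlinear on the fibres and $\partial_p^2H$ is everywhere positive definite.
For a map $F=(F_1,\dots,F_n):T^*M\to\R^n$, let $\Reg F$ be the open set on which
$dF$ has rank $n$.

\begin{definition}[\cite{Sor11,BS}]
An \emph{integral map} of $H$ is a $C^2$ map $F:T^*M\to\R^n$ with $\{H,F_i\}=0$
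for all $i$. If $H$ has an integral map with $\Reg F$ dense, then $H$ is
\emph{weakly integrable}.
\end{definition}

\subsection{Results}
We write $\cM^*_c\subset\cA^*_c$ for the Mather and Aubry sets of a class
$c\in H^1(M;\R)$, and $\alpha$, $\beta$ for Mather's functions (see Section
\ref{sec:mather}).

\begin{theorem}[Weak Liouville-Arnol'd]\label{main}
Let $H$ be a Tonelli Hamiltonian with integral map $F$, both of class $C^r$,
$2\le r\le\infty$. Suppose that $\cA^*_{c_0}\subset\Reg F$, or merely that
$\cM^*_{c_0}\subset\Reg F$, for some $c_0\in H^1(M;\R)$. Then $c_0$ has an open
neighbourhood $\cO$ with the following properties.
\begin{enumerate}
\item For each $c\in\cO$, the set $\Lambda_c=\cM^*_c$ is an invariant $C^r$
Lagrangian graph of cohomology class $c$. It is a principal $\T^d$-bundle of
class $C^{r-1}$ over a parallelisable base $B^{n-d}$, with $d=b_1(M)$.
\item The motion on $\Lambda_c$ is Schwartzman strictly ergodic: every invariant
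probability measure on $\Lambda_c$ has rotation vector $\partial\alpha(c)$, and
the supports of these measures cover $\Lambda_c$. Any two orbits are conjugate by
a $C^{r-1}$ diffeomorphism of $\Lambda_c$ isotopic to the identity.
\item The function $\alpha$ is $C^r$ on $\cO$. The set $\partial\alpha(\cO)$ is
open in $H_1(M;\R)$, and $\beta$ is $C^r$ on it.
\end{enumerate}
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.1]{BS}, with the meaning of ``smooth'' made explicit and
with two differences in the conclusions.
\begin{enumerate}
\item The original asserts that $d>0$. We obtain this whenever
$H^1(M;\R)\ne0$. Without that condition the assertion is false: the round sphere
$S^3$ is a counterexample (Example \ref{ex:sphere}).
\item The original asserts only that $\alpha$ and $\beta$ are differentiable.
Whether $\partial\alpha$ is as regular as the Hamiltonian vector field is left
open in \cite[Remark 1.2]{BS}. Our proof shows at no extra cost that it is.
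\end{enumerate}
\end{remark}

\subsection{Methodological remarks}
The proof in \cite{BS} starts from the results of \cite{Sor11}. It passes to
nearby classes through the uniqueness of critical subsolutions and the
semicontinuity of the Ma\~n\'e set. It then calls on the Stefan-Sussmann and
Montgomery-Zippin theorems, and on three results of \cite{FGS} about asymptotic
cycles and the differentiability of $\alpha$ and $\beta$.

None of these results is assumed here. From Mather theory we quote only the
existence of minimizing measures and the graph theorem, in the form (M1), (M2)
below. The main tool is the fact that \emph{an exact $1$-form on a closed
manifold has a zero}. Applied once, it produces the action variables. Applied
again, it shows that $\alpha$ has a positive definite Hessian. To our knowledge
these two steps are new in this setting.

Several other steps are borrowed, although we prove them in full. Lemmas
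\ref{lem:inv} and \ref{lem:local} condense arguments of
\cite[Sections 2--4]{Sor11}, and the first is also a case of Bernard's symplectic
invariance theorem \cite{Ber07b}. The transitive group and the invariant metric
in Proposition \ref{prop:torus} come from \cite[Section 3]{BS}, as does the idea
of comparing the torus with $H_1(M;\R)$ through the frequency map. The
equivariant embedding in that proposition is the abelian case of the argument of
Mostow \cite{Mos} and Palais \cite{Pal}. Fibring a manifold by integrating closed
forms is classical; see \cite{Tis}.

\section{Minimizing measures and first integrals}\label{sec:mather}

Let $\pi:T^*M\to M$ be the projection, $\lambda=p\,dx$ and $\omega=-d\lambda$.
The Hamiltonian vector field of $f$ is defined by $\omega(X_f,\cdot)=df$, so that
$\pi_*X_f=\partial_pf$. We regard $1$-forms as maps $M\to T^*M$. A continuous
$1$-form $\eta$ is \emph{closed of class $c$} if
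\begin{equation}\label{eq:periods}
\oint_\gamma\eta=\langle c,[\gamma]\rangle\qquad\text{for every smooth loop }\gamma .
\end{equation}
When $c=0$, this says that $\eta$ is the differential of a $C^1$ function. Such
a form vanishes where that function is maximal.

A \emph{measure} will mean a compactly supported probability measure on $T^*M$
that is invariant under the flow of $X_H$. Invariance gives
\begin{equation}\label{eq:exact}
\int dS(X_H)\,d\mu=0\qquad\text{for all }S\in C^1(T^*M).
\end{equation}
Hence the \emph{rotation vector} $\rho(\mu)\in H_1(M;\R)$ and the \emph{action}
$A_c(\mu)$ are well defined by
\[
\langle c,\rho(\mu)\rangle=\int(\pi^*\eta)(X_H)\,d\mu,\qquad
A_c(\mu)=\int\big(\lambda(X_H)-H\big)\,d\mu-\langle c,\rho(\mu)\rangle ,
\]
where $\eta$ is any closed form of class $c$. The function $\lambda(X_H)-H$ is
the Lagrangian of $H$, read on $T^*M$. Put $\alpha(c)=-\inf_\mu A_c(\mu)$ and
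$\beta(h)=\sup_c\big(\langle c,h\rangle-\alpha(c)\big)$. The \emph{Mather set}
$\cM^*_c$ is the union of the supports of the measures that minimize $A_c$.

The following standard facts hold for every Tonelli Hamiltonian and every $c$.
\begin{itemize}
\item[(M1)] The function $\alpha$ is finite and convex, hence continuous. The set
$\cM^*_c$ is non-empty and compact, and $H=\alpha(c)$ on it \cite{Mat,Car}.
\item[(M2)] The set $\cM^*_c$ lies in the graph of a Lipschitz closed $1$-form
$\eta_c$ of class $c$.
\end{itemize}
This form of Mather's graph theorem is \cite[Theorem B]{Ber07a}, applied to
$H(x,p+\eta(x))$ with $\eta$ smooth and closed of class $c$, together with the
inclusion $\cM^*_c\subset\cA^*_c$. We need nothing else about the Aubry set. For
a textbook account see \cite{Sor15}.

Now let $H$ and its integral map $F$ be $C^r$. The flow $\psi^i_s$ of $X_{F_i}$
is $C^{r-1}$ and preserves the compact levels of $H$, so it is complete. It
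preserves $H$ and $\omega$, and therefore $X_H$.

\begin{lemma}\label{lem:inv}
Each $\psi^i_s$ preserves each Mather set $\cM^*_c$.
\end{lemma}

\begin{proof}
Let $\lambda'=\lambda-\pi^*\eta$, with $\eta$ smooth and closed of class $c$.
Then $A_c(\mu)=\int(\lambda'(X_H)-H)\,d\mu$. By Cartan's formula,
\[
(\psi^i_s)^*\lambda'=\lambda'+dS,\qquad
S=\int_0^s\big(\lambda'(X_{F_i})-F_i\big)\circ\psi^i_u\,du .
\]
So $A_c((\psi^i_s)_*\mu)=A_c(\mu)$ by \eqref{eq:exact}, and $\psi^i_s$ permutes
the minimizing measures.
\end{proof}

\begin{lemma}\label{lem:local}
Let $z=\eta_c(x)\in\cM^*_c\cap\Reg F$. Then $\partial_pF(z)$ is invertible, and
for all $y$ near $x$ we have $\eta_c(y)\in\cM^*_c$ and $F(\eta_c(y))=F(z)$.
\end{lemma}

\begin{proof}
For $s\in\R^n$ let
\begin{equation}\label{eq:chart}
\Psi_z(s)=\psi^1_{s_1}\circ\dots\circ\psi^n_{s_n}(z).
\end{equation}
By Lemma \ref{lem:inv} this map takes values in $\cM^*_c$, so
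$\Psi_z=\eta_c\circ\pi\circ\Psi_z$. Its derivative at $0$ has the independent
columns $X_{F_i}(z)$. Since $\eta_c$ is Lipschitz, the derivative of
$\pi\circ\Psi_z$ at $0$ is injective too. The columns of the latter are the
$\partial_pF_i(z)$, so $\partial_pF(z)$ is invertible.

By the inverse function theorem, $\eta_c=\Psi_z\circ(\pi\circ\Psi_z)^{-1}$ near
$x$. There, $\eta_c$ is $C^1$ and takes values in $\cM^*_c\cap\Reg F$. The
tangent space to its graph at $z$ is Lagrangian and contains $X_{F_i}(z)$, so
$dF_i=\omega(X_{F_i},\cdot)$ vanishes on it. The same reasoning applies at the
nearby points of the graph. Hence $F\circ\eta_c$ is constant near $x$.
\end{proof}

\section{Proof of Theorem \ref{main}}

In this section we assume that $\cM^*_{c_0}\subset\Reg F$.

\begin{proposition}\label{prop:family}
There is an open ball $\cO$ about $c_0$ such that, for $c\in\cO$, the set
$\cM^*_c$ is the whole graph of $\eta_c$, the map $F$ takes a constant value
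$a(c)$ on it, and $\partial_pF$ is invertible along it. The map
$(c,x)\mapsto\eta_c(x)$ is $C^r$ on $\cO\times M$.
\end{proposition}

\begin{proof}[Proof (Proposition \ref{prop:family})]
\emph{Level sets.} By Lemma \ref{lem:local}, the compact set $\pi(\cM^*_{c_0})$
is open, so it equals $M$, and $F$ takes a constant value $a_0$ on
$\cM^*_{c_0}$. The map $(\pi,F)$ is injective on this compact set and is a local
diffeomorphism at each of its points. It therefore restricts to a $C^r$
diffeomorphism $U\to M\times D$, where $U\supset\cM^*_{c_0}$ is open and $D$ is a
ball about $a_0$. Write the inverse as $(x,a)\mapsto\sigma_a(x)$. Each $\sigma_a$
is a $1$-form, not necessarily closed.

\emph{Action variables.} For $b\in\R^n$, let $\dot\sigma_b$ be the derivative of
$\sigma_a$ at $a_0$ in the direction $b$. From $F\circ\sigma_a=a$ we get
$\partial_pF\cdot\dot\sigma_b=b$. If $b\ne0$, the form $\dot\sigma_b$ thus has no
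zero, so its integral over some loop is non-zero. Hence the functionals
$b\mapsto\oint_\gamma\dot\sigma_b$ span the dual of $\R^n$. Choose loops
$\gamma_1,\dots,\gamma_n$, possibly contractible, whose functionals form a basis.
The map
\[
I(a)=\Big(\oint_{\gamma_1}\sigma_a,\ \dots,\ \oint_{\gamma_n}\sigma_a\Big)
\]
has an invertible derivative at $a_0$. Shrink $D$, and $U$ with it, so that $I$
is a $C^r$ diffeomorphism of $D$ onto an open subset of $\R^n$.

\emph{Nearby classes.} The set $\cM^*_c$ meets $U$ for all $c$ in some ball $\cO$
about $c_0$. Otherwise there are classes $c_k\to c_0$ and minimizers $\mu_k$ of
$A_{c_k}$ with $\mu_k(U)=0$. By (M1) their supports lie in a fixed compact set,
and a weak limit $\mu$ of a subsequence satisfies
$A_{c_0}(\mu)=-\lim\alpha(c_k)=-\alpha(c_0)$. But $\mu(U)=0$ because $U$ is open,
and this contradicts $\cM^*_{c_0}\subset U$.

Given $c\in\cO$, choose $a\in D$ such that $E=\{x:\sigma_a(x)\in\cM^*_c\}$ is
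non-empty. This set is closed. If $x\in E$ and $y$ is near $x$, then Lemma
\ref{lem:local} gives $\eta_c(y)\in\cM^*_c\cap U$ and $F(\eta_c(y))=a$, so
$\eta_c(y)=\sigma_a(y)$ and $y\in E$. Thus $E=M$, and $\cM^*_c$ is the graph of
$\eta_c=\sigma_a$. Finally, \eqref{eq:periods} gives
\[
a=a(c)=I^{-1}\big(\langle c,[\gamma_1]\rangle,\dots,\langle c,[\gamma_n]\rangle\big),
\]
so $\eta_c(x)=\sigma_{a(c)}(x)$ is a $C^r$ function of $(c,x)$.
\end{proof}

Fix $c\in\cO$ and identify $\Lambda_c=\cM^*_c$ with $M$ by means of $\pi$. The
fields $X_H$ and $X_{F_i}$ are tangent to $\Lambda_c$, and they become
\[
Y=\partial_pH\circ\eta_c,\qquad Y_i=\partial_pF_i\circ\eta_c .
\]
The $Y_i$ form a frame on $M$, and the flow $\phi_t$ of $Y$ commutes with their
flows. We still denote the latter by $\psi^i_s$. Each map $\Psi_x:\R^n\to M$
defined as in \eqref{eq:chart} is then a local $C^{r-1}$ diffeomorphism at $0$.

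\begin{proposition}\label{prop:torus}
The group $\Gamma$ generated by the $\psi^i_s$ is transitive on $M$. The uniform
closure $T$ of $\{\phi_t\}$ is a torus, possibly a point. Its action on $M$ is
free, is of class $C^{r-1}$ and preserves each $Y_i$.
\end{proposition}

\begin{proof}[Proof (Proposition \ref{prop:torus})]
The maps $\Psi_x$ show that the orbits of $\Gamma$ are open, so there is only
one. The $\phi_t$ are isometries of the metric in which the $Y_i$ are
orthonormal. By Arzel\`a-Ascoli, $T$ is a compact connected abelian group. Each
$g\in T$ commutes with $\Gamma$, so if it fixes one point it fixes all of them.
Moreover $g=\Psi_{g(x)}\circ\Psi_x^{-1}$ near $x$. Hence $g$ is $C^{r-1}$, and
its derivatives depend continuously on $g$. It preserves the $Y_i$ because it
commutes with their flows.

For $f\in C^\infty(M)$ and a character $\chi$ of $T$, the function
$f_\chi=\int_T\overline{\chi(g)}\,f\circ g\;dg$ is $C^{r-1}$ and satisfies
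$f_\chi\circ g=\chi(g)f_\chi$. A continuous function on $T$ whose Fourier
coefficients all vanish is zero. Applying this to $g\mapsto f(gx)-f(gy)$ and to
$g\mapsto d(f\circ g)(v)$, we see that the $f_\chi$ separate points and that no
tangent vector $v\neq0$ is annihilated by all the $df_\chi$. By compactness,
finitely many $f_\chi$ define an immersion. These separate all sufficiently close
pairs of distinct points, and finitely many more separate the remaining pairs. We
obtain a $C^{r-1}$ embedding $M\to\C^N$ in which $T$ acts by diagonal unitary
matrices. So $T$ is a closed connected subgroup of $\T^N$, hence a torus, and its
action is $C^{r-1}$.
\end{proof}

\begin{proof}[Proof (Theorem \ref{main})]
Proposition \ref{prop:family} gives the first sentence of (i). For
$e\in H^1(M;\R)$, let $\partial_e$ denote differentiation with respect to $c$ in
the direction $e$, and put $\theta_e=\partial_e\eta_c$. Differentiating
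\eqref{eq:periods} shows that $\theta_e$ is closed of class $e$ and that
$\partial_e^2\eta_c$ is exact. Differentiating the identities
$F\circ\eta_c=a(c)$ and $H\circ\eta_c=\alpha(c)$ gives, at every point of $M$,
\begin{align}
\theta_e(Y_i)&=\partial_ea_i(c),\label{eq:F}\\
\theta_e(Y)&=\partial_e\alpha(c),\label{eq:H1}\\
\partial_p^2H(\theta_e,\theta_e)+(\partial_e^2\eta_c)(Y)&=\partial_e^2\alpha(c).\label{eq:H2}
\end{align}

Let us prove (ii). Integrating \eqref{eq:H1} against a measure $\mu$ on
$\Lambda_c$ gives $\rho(\mu)=\partial\alpha(c)$. The supports of these measures
cover $\Lambda_c$ because it is a Mather set. The group $\Gamma$ is transitive,
and its elements commute with $\phi_t$ and are isotopic to the identity. They
provide the conjugacies.

Let us prove (iii). The function $\alpha(c)=H(\eta_c(x))$ is $C^r$ on $\cO$. Let
$e\ne0$. The form $\theta_e$ is not identically zero, and by \eqref{eq:F} its
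components in the frame $(Y_i)$ are constant, so it vanishes nowhere. Evaluating
\eqref{eq:H2} at a zero of the exact form $\partial_e^2\eta_c$ gives
$\partial_e^2\alpha(c)>0$. Therefore $\partial\alpha$ is a $C^{r-1}$
diffeomorphism of the ball $\cO$ onto an open set. Let $h\mapsto c(h)$ be its
inverse. Since $\alpha$ is convex, $\beta(h)=\langle c(h),h\rangle-\alpha(c(h))$
on this set. Hence $\partial\beta(h)=c(h)$, and $\beta$ is $C^r$ there.

It remains to construct the bundle in (i). Every $\Lambda_c$ is $C^r$
diffeomorphic to $M$, so it suffices to do this for one $c$. Let $d=b_1(M)$. If
$d=0$, take $B=M$, which is framed by the $Y_i$. Otherwise let $e_1,\dots,e_d$ be
a basis of $H^1(M;\R)$ made of integral classes. As $\partial\alpha(\cO)$ is
open, we can choose $c\in\cO$ so that the numbers $h_k=\partial_{e_k}\alpha(c)$
are rationally independent. Define
\[
P:M\to\R^d/\Z^d,\qquad
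P(x)=\Big(\int_{x_0}^x\theta_{e_1},\ \dots,\ \int_{x_0}^x\theta_{e_d}\Big).
\]
By \eqref{eq:H1}, $P\circ\phi_t=P+t(h_1,\dots,h_d)$. Passing to the closure, we
get $P\circ g=P+\tau(g)$ for a continuous homomorphism $\tau:T\to\R^d/\Z^d$,
which is onto by Kronecker's theorem. In angular coordinates on $T$, the map
$\tau$ is an integer matrix of rank $d$. A choice of $d$ independent columns
gives a subtorus $\T^d\subset T$ on which $\tau$ is a local isomorphism.

This subtorus acts freely, so $M\to B=M/\T^d$ is a principal bundle. The
differential $dP$ is an isomorphism on the tangent spaces of the fibres, so
$\ker dP$ is complementary to them. By \eqref{eq:F} the vectors
$dP(Y_i)\in\R^d$ are constant. Hence $\ker dP$ is framed by $n-d$ linear
combinations of the $Y_i$ with constant coefficients. These fields are
$\T^d$-invariant, so they descend to a frame on $B$.
\end{proof}

\section{Homogeneous examples}

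This section is not used in the proof. It explains the form we have given to
item (i) of Theorem \ref{main}.

Let $M$ be a compact connected Lie group with a bi-invariant metric, $V$ a
left-invariant vector field and $R_1,\dots,R_n$ a right-invariant frame. Set
\[
H(x,p)=\tfrac12|p|^2+p(V(x)),\qquad F_i(x,p)=p(R_i(x));
\]
compare \cite[Appendix A]{Sor11}. The $F_i$ generate left translations, which
preserve $H$, and $F$ is a linear isomorphism on each fibre. So $\Reg F=T^*M$,
and the hypotheses of \cite[Theorem 1.1]{BS} hold for every class.

A closed connected parallelisable manifold of dimension at most $2$ is a point,
a circle or a $2$-torus. A torus bundle over it therefore has $\pi_3=0$.

\begin{example}\label{ex:sphere}
Let $M=\mathrm{SU}_2=S^3$, with any $V$. Since $\pi_3(S^3)\neq0$, no graph over
$M$ is a $\T^d$-bundle over a parallelisable base with $d>0$. Thus this clause of
\cite[Theorem 1.1]{BS} can fail when $b_1(M)=0$.
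\end{example}

\begin{example}\label{ex:product}
Let $M=\R/\Z\times\mathrm{SU}_2$ with a product metric, let $u$ be the
arc-length coordinate on the circle, and let $V$ generate a circle subgroup of
$\mathrm{SU}_2$ of period $1$. As $F\circ\eta_c$ is constant, the exact form
$\eta_c-c\,du$ is right-invariant, hence zero. So $Y=c\,\partial_u+V$, and for
irrational $c$ the orbit closures are $2$-tori. Since $\pi_3(M)\neq0$, they
cannot lie in the fibres of a torus bundle with parallelisable base.
\end{example}

\begin{remark}
By Proposition \ref{prop:torus}, the flow on each $\Lambda_c$ rotates the fibres
of a principal torus bundle, namely $\Lambda_c\to\Lambda_c/T$; compare
\cite[Remark 1.1]{BS}. Example \ref{ex:product} shows that this property and a
parallelisable base cannot in general be had for the same bundle. The proof of
\cite[Proposition 3.1]{BS} uses a torus containing $T$, and infers that members
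of the frame which are complementary to its orbit at one point are so everywhere.
That inference fails in the example. Above, it is justified for the subtorus
$\T^d$ by \eqref{eq:F}.
\end{remark}

\end{document}
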